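# R-matrices of Quantum Loop Algebras at Roots of Unity

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a complex simple Lie algebra and $U_q(L\mathfrak g)$ its quantum loop algebra. Every finite-dimensional module $X$ belongs to a one-parameter family $X(z)$. If $q$ is not a root of unity, the universal $R$-matrix gives formal isomorphisms $X(z)\otimes Y\to Y\otimes X(z)$ which are functorial and satisfy the hexagon identities. Kazhdan and Soibelman [KS] proved that for $|q|<1$ they are meromorphic in $z$ (see also [GT]). The functions which occur are in general transcendental. For Yangians it is shown in [GTW] that no rational family with these properties exists.

For Lusztig's form of the algebra at a root of unity, one knows the simple modules, a theory of characters and, for odd order, the blocks ([CP], [FM], [JM]). To our knowledge, it has remained open whether the tensor product is still commutative in the above sense, and which functions of $z$ are needed. Reshetikhin [R] observed that conjugation by an $R$-matrix can survive a specialization at which the $R$-matrix has a pole. This was extended to the De Concini–Kac form of affine algebras in [HS] for $\mathfrak{sl}_2$, and in [G] for all $\mathfrak g$. The latter paper assumes, as in [BK], that the order of $q$ is odd and that the quantum Cartan matrix stays invertible. These results do not answer the question for arbitrary finite-dimensional modules.

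We answer it for every $\mathfrak g$ and every root of unity (Theorem 1.3.3). There are three cases, distinguished by explicit conditions on the order of $q^2$.

1. The universal $R$-matrix is a *rational* function on every pair of modules, with no renormalization.
2. It is an *algebraic* function, and no single-valued meromorphic braiding exists. An example is $D_4$ at a primitive cube root of unity.
3. *Generic commutativity fails*: there are $X,Y$ such that $X(a)\otimes Y\not\simeq Y\otimes X(a)$ for all but finitely many $a$. For simply-laced $\mathfrak g$ this happens exactly when a power of $q^2$ is an eigenvalue of the Coxeter element.

In all cases a simple module can be moved past $Y$ at the cost of twisting $Y$ by an explicit automorphism (Sect. 3).

The proofs use the product formula for the $R$-matrix ([KT], [Da]) and a density theorem for tensor products (Sect. 2), which extends an argument of [KS, 4.1–4.2] to divided powers. The first two cases are treated in Sect. 4 and the third in Sect. 5.

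## §1. Quantum loop algebras

### 1.1 Basic definitions

**1.1.1** Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\mathfrak g$, $P$ the weight lattice and $h$ the Coxeter number. We write $(\alpha_i,\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$. Let $v$ be an indeterminate, $v_i=v^{d_i}$ and $[n]_v=(v^n-v^{-n})/(v-v^{-1})$. The quantum Cartan matrix is
$$C_{ij}(v)=[a_{ij}]_{v_i}.$$
It satisfies $C(v^{-1})=C(v)$.

Let $U_v$ be the quantum loop algebra over $\mathbb C(v)$, with generators $E_i,F_i,K_i^{\pm1}$, $i\in I\cup\{0\}$. The $K_i$ are group-like, and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$

We fix a root of unity $q$ of order $\ell$, put $q_i=q^{d_i}$, and denote by $N$ the order of $q^2$. Let $A$ be the local ring of $\mathbb C[v]$ at $v=q$. Let $U_A$ be the Hopf $A$-algebra generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(n)},F_i^{(n)}$. We put $U=U_A/(v-q)U_A$.

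**1.1.2** Let $x^\pm_{i,r},h_{i,k}$ be Drinfeld's generators ([Be], [CP, 1.2]). Put $p_{i,k}=kh_{i,k}/[k]_{v_i}$ for $k\ne0$. These elements commute with each other and with the $K_j$. We use the relations
$$[p_{i,k},x^\pm_{j,r}]=\pm C_{ij}(v^k)\,x^\pm_{j,r+k},\tag{1}$$
$$[x^+_{i,r},x^-_{j,m}]=\delta_{ij}\frac{\psi^+_{i,r+m}-\psi^-_{i,r+m}}{v_i-v_i^{-1}},\tag{2}$$
$$x^\pm_{i,r+1}x^\pm_{i,m}+x^\pm_{i,m+1}x^\pm_{i,r}=v_i^{\pm2}\big(x^\pm_{i,r}x^\pm_{i,m+1}+x^\pm_{i,m}x^\pm_{i,r+1}\big),\tag{3}$$
where
$$\psi_i^\pm(u)=\sum_{k\ge0}\psi^\pm_{i,\pm k}u^{\pm k}=K_i^{\pm1}\exp\Big(\pm\sum_{k>0}(v_i^k-v_i^{-k})\,p_{i,\pm k}\frac{u^{\pm k}}k\Big).\tag{4}$$

**1.1.3** We need the following known facts.

a) ([CP, §§1, 5, 6]) The algebra $U_A$ is generated by the $K_i^{\pm1}$ and the $(x^\pm_{i,r})^{(n)}$, and it contains the $p_{i,k}$. Moreover $U_A=U_A^{<}U_A^{\circ}U_A^{>}$. Here $U_A^{<}$ and $U_A^{>}$ are generated by the divided powers of the $x^-_{i,r}$ and of the $x^+_{i,r}$ respectively, and $U_A^\circ$ by the $K_i^{\pm1}$, Lusztig's binomials in the $K_i$, and the $p_{i,k}$.

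b) ([Be]) Let $U_A^+$ (resp. $U_A^-$) be the intersection of $U_A$ with the subalgebra of $U_v$ generated by all $E_i$ (resp. all $F_i$). Then $p_{i,\pm k}\in U_A^\pm$ for $k>0$. Up to a power of $K_i$, both elements $(x^\pm_{i,r})^{(n)}$ lie in $U_A^+$ if $r>0$, and in $U_A^-$ if $r<0$.

### 1.2 The category $\mathcal D$

**1.2.1** Let $\mathcal D$ be the category of finite-dimensional $U$-modules $X=\bigoplus_{\lambda\in P}X_\lambda$ of type 1. Weights are defined by the action of the $K_i$ and their binomials.

Let $\mathcal P$ be the free abelian group with basis $\varpi_{i,a}$, $i\in I$, $a\in\mathbb C^*$. Its elements are called *loop weights*, and those with non-negative coefficients are *dominant*. We assign to $\varpi_{i,a}$ the $i$-th fundamental weight and the values $\varpi_{i,a}(p_{j,k})=\delta_{ij}a^k$, and extend additively. A loop weight is determined by its values for $k>0$, and also by its values for $k<0$.

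Define $\alpha_{j,a}\in\mathcal P$ by
$$\alpha_{j,a}(p_{i,k})=C_{ij}(q^k)a^k .$$
Thus $\alpha_{j,a}$ is $\varpi_{j,aq_j}+\varpi_{j,aq_j^{-1}}$ minus a sum of elements $\varpi_{i,b}$ with $i\ne j$.

A *highest vector* is a non-zero weight vector which is killed by all $(x^+_{i,r})^{(n)}$, $n>0$, and is an eigenvector of the $p_{i,k}$. By 1.1.3 a), it spans the top weight space of the submodule which it generates.

**1.2.2** The following facts are in [CP, §§7–8] for odd order and in [FM, §§2–3] for arbitrary order.

a) Every $X\in\mathcal D$ is a direct sum of spaces $X_\pi$, $\pi\in\mathcal P$. Here $X_\pi$ has the weight assigned to $\pi$, and each $p_{i,k}-\pi(p_{i,k})$ is nilpotent on it.

b) The simple objects are the modules $L(\pi)$ with a highest vector of dominant loop weight $\pi$. The module $L(\pi+\pi')$ is a subquotient of $L(\pi)\otimes L(\pi')$.

c) The fundamental $U_v$-modules contain $U_A$-stable $A$-lattices. For $U_v$-modules, a tensor product of highest vectors is a highest vector, and the eigenvalues of the $p_{i,k}$ add.

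By a), the weight projectors of $X$ are polynomials in the $p_{i,k}$ with $k>0$. They are also polynomials in the $p_{i,k}$ with $k<0$.

### 1.3 Braidings

**1.3.1** We denote by $X(z)$ the pull-back of $X$ under the Hopf automorphism which multiplies $x^\pm_{i,r}$ by $z^r$ and fixes the $K_i$.

**Definition.** Let $F$ be a field containing $\mathbb C(z)$. A *braiding over $F$* is a family of isomorphisms of $U\otimes F$-modules
$$c_{X,Y}:X(z)\otimes Y\to Y\otimes X(z),$$
functorial in $X,Y\in\mathcal D$, such that
$$c_{X\otimes X',Y}=(c_{X,Y}\otimes1)(1\otimes c_{X',Y}),\qquad c_{X,Y\otimes Y'}=(1\otimes c_{X,Y'})(c_{X,Y}\otimes1).$$

**1.3.2 Definition.** We call $q$ *resonant* if $\det C(q^k)=0$ for some $k\in\mathbb Z$.

Up to a power of $v$ we have $\det C(v)=D(v^2)$, with $D$ as in the table. Here $\Phi_m$ is the $m$-th cyclotomic polynomial and $(\ ,\ )$ is the greatest common divisor. The third column expresses that $D(t)$ and $t^N-1$ have no common root.

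| $\mathfrak g$ | $D(t)$ | $q$ is non-resonant iff | condition (R) |
|---|---|---|---|
| $A_n$ | $1+t+\dots+t^n$ | $(N,n+1)=1$ | always holds |
| $B_n$ | $t^{2n-1}+1$ | $N$ odd | $(N,2n-1)=1$ |
| $C_n$ | $t^{n+1}+1$ | $N/(N,n+1)$ odd | $(N,n+1)\le2$ |
| $D_n$ | $(t+1)(t^{n-1}+1)$ | $N$ odd | $(N,n-1)=1$ |
| $E_6$ | $\Phi_3\Phi_{12}$ | $3\nmid N$ | $4\nmid N$ |
| $E_7$ | $\Phi_2\Phi_{18}$ | $N$ odd | $9\nmid N$ |
| $E_8$ | $\Phi_{30}$ | $30\nmid N$ | $6\nmid N,\ 10\nmid N,\ 15\nmid N$ |
| $F_4$ | $\Phi_{18}$ | $18\nmid N$ | $6\nmid N,\ 9\nmid N$ |
| $G_2$ | $\Phi_{12}$ | $12\nmid N$ | $4\nmid N,\ 6\nmid N$ |

**1.3.3 Theorem.**

a) *If $q$ is non-resonant, the universal $R$-matrix specializes to a braiding over $\mathbb C((z))$. On a pair of indecomposable modules it is a rational operator times a finite product of functions $(1-az)^e$, $e\in\mathbb Q$. For all $X,Y\in\mathcal D$ we have $X(a)\otimes Y\simeq Y\otimes X(a)$ for all but finitely many $a\in\mathbb C^*$.*

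b) *If $q$ is non-resonant, the following are equivalent:*

- *this braiding is defined over $\mathbb C(z)$;*
- *there exists a braiding over the field of meromorphic functions on $\mathbb C^*$;*
- *condition* (R) *holds.*

c) *If $q$ is resonant, there are a fundamental module $X$ and a module $Y\in\mathcal D$ such that $X(a)\otimes Y\not\simeq Y\otimes X(a)$ for all but finitely many $a$. There is no braiding over any field $F$.*

**1.3.4 Remark.** Intertwiners are the solutions of linear equations, so their space is compatible with extension of the field. Over an infinite field, an invertible intertwiner exists if and only if the determinant is a non-zero polynomial on this space. Hence the existence of an isomorphism does not depend on the field.

For $X(z)\otimes Y$ and $Y\otimes X(z)$ the equations have coefficients in $\mathbb C[z^{\pm1}]$, and their rank drops at only finitely many points. So for all but finitely many $a$, an isomorphism exists at $z=a$ if and only if one exists over $\mathbb C(z)$. We use these facts without further comment.

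## §2. Endomorphisms of tensor products

### 2.1 Derivations

**2.1.1** For $i\in I$ and $k\neq0$ put
$$\partial_{i,k}=\sum_j\big(C(v^k)^{-1}\big)_{ij}\operatorname{ad}p_{j,k}.$$
These are commuting derivations of $U_v$. They kill $U_A^\circ$, and $\partial_{i,k}x^\pm_{j,r}=\pm\delta_{ij}x^\pm_{j,r+k}$.

**Proposition.** *The derivations $\partial_{i,k}$ preserve $U_A$, even if $q$ is resonant.*

By 1.1.3 a), this follows from the next lemma, which is a form of the well-known shuffle realization (cf. [FO]).

**2.1.2 Lemma.** *Fix $i$, $n$ and a sign. There is an $A$-linear map $\iota:A[y_1^{\pm1},\dots,y_n^{\pm1}]^{S_n}\to U_A$ such that*

- *$(x^\pm_{i,r})^{(n)}=\iota((y_1\cdots y_n)^r)$, up to a power of $v$ independent of $r$;*
- *$\partial_{j,k}\,\iota(f)=\pm\delta_{ij}\,\iota\big((y_1^k+\dots+y_n^k)f\big)$.*

*Proof.* Put $\eta=v_i^{\mp2}$. Let $\mathcal S=\bigoplus_n\mathbb C(v)[y_1^{\pm1},\dots,y_n^{\pm1}]^{S_n}$, with the shuffle product defined by the kernel $(y_a-\eta y_b)/(y_a-y_b)$. Thus
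$$y^{r_1}*\dots*y^{r_n}=\sum_{w\in S_n}w\Big(y_1^{r_1}\cdots y_n^{r_n}\prod_{a<b}\frac{y_a-\eta y_b}{y_a-y_b}\Big).$$
Let $\mathcal S'$ be the algebra with generators $x_r$ and relations (3). Since $(y_1-\eta^{-1}y_2)(y_1-\eta y_2)$ is symmetric, $x_r\mapsto y^r$ defines a homomorphism $\mathcal S'\to\mathcal S$.

The monomials $x_{r_1}\cdots x_{r_n}$ with $r_1\ge\dots\ge r_n$ span $\mathcal S'$. Indeed, (3) expresses any other monomial through lexicographically larger ones with indices in the same interval.

Suppose that $r$ occurs $m_r$ times in an ordered monomial. By [M, III.1–2], its image is a power of $v$ times $\prod_r[m_r]_{v_i}!$ times the Hall–Littlewood polynomial $P_{(r_1,\dots,r_n)}(y;\eta)$. These polynomials form an $A$-basis of the symmetric Laurent polynomials over $A$. Therefore $\mathcal S'\simeq\mathcal S$, and we obtain a homomorphism $\iota:\mathcal S\to U_v$ with $y^r\mapsto x^\pm_{i,r}$. It sends each Hall–Littlewood polynomial to a power of $v$ times a product of divided powers.

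Finally, multiplication by $y_1^k+\dots+y_n^k$ is a derivation of $\mathcal S$. So it suffices to check the second assertion on generators, where it is clear. The lemma is proved.

**2.1.3 Corollary.** *Let $\rho$ be a homomorphism from $U$ to a finite-dimensional algebra. The sequence $\rho((x^\pm_{i,r})^{(n)})$, $r\in\mathbb Z$, satisfies a linear recurrence with constant coefficients, the first and the last of which are non-zero.*

*Proof.* Reduce $\iota$ modulo $v-q$, and let $J$ be the kernel of $\rho\iota$. For non-zero $k\in\ell\mathbb Z$ we have
$$[p_{i,k},\iota(f)]=\pm2\iota\big((y_1^k+\dots+y_n^k)f\big).$$
So $J$ is stable under multiplication by these power sums, and hence by $(y_1\cdots y_n)^{\pm\ell}$. Thus multiplication by $(y_1\cdots y_n)^\ell$ is an invertible operator on the finite-dimensional quotient by $J$. Its characteristic polynomial gives the recurrence. The corollary is proved.

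In particular, by (2), the series $\psi_i^\pm(u)$ act on each $X\in\mathcal D$ by rational functions.

### 2.2 The density theorem

**2.2.1** Put $z=s^h$. Let $\theta$ be the automorphism $E_i\mapsto sE_i$, $F_i\mapsto s^{-1}F_i$, $K_i\mapsto K_i$, for $i\in I\cup\{0\}$. Set
$$\Delta_s=(\theta\otimes1)\Delta,\qquad\Delta_s^{op}=(\theta\otimes1)\Delta^{op}.$$
Choose a function $\operatorname{ht}:P\to\mathbb Z$ with $\operatorname{ht}(\lambda+\alpha_i)=\operatorname{ht}(\lambda)+1$ for $i\in I$. The operator $\gamma$, equal to $s^{\operatorname{ht}\lambda}$ on $X_\lambda$, identifies $X(z)$ with $\theta^*X$. So over $\mathbb C((s))$ the modules $X(z)\otimes Y$ and $Y\otimes X(z)$ are the pull-backs of the $U\otimes U$-module $X\boxtimes Y$ under $\Delta_s$ and $\Delta_s^{op}$.

**2.2.2 Theorem.** *Let $V$ be a free $\mathbb C[[s]]$-module of finite rank with a $\mathbb C[[s]]$-linear action of $U\otimes U$. Assume that $V$ is the direct sum of its weight spaces for $P\times P$. Then $\Delta_s(U)$ and $U\otimes U$ span the same $\mathbb C((s))$-algebra of operators on $V[s^{-1}]$.*

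*Proof.* As in [KS, 4.2], we reduce modulo $s$. Let $B\subset\operatorname{End}V$ be the $\mathbb C[[s]]$-span of $U\otimes U$. It is a finitely generated module, and it contains the weight projectors. So $\bar B=B/sB$ is an object of $\mathcal D$ under left multiplication by either copy of $U$.

Let $B'$ be the intersection of $B$ with the $\mathbb C((s))$-span of $\Delta_s(U)$, and let $\bar B'$ be its image in $\bar B$. By Nakayama's lemma it suffices to prove that $\bar B'=\bar B$.

Let $x\in U_A^\pm$ have weight $\mu$, and suppose that $\theta(x)=s^{\pm n}x$. The formulas for $\Delta$ give, modulo $s$,
$$\Delta_s(x)\equiv K_\mu\otimes x\quad(x\in U_A^+),\qquad s^n\Delta_s(x)\equiv x\otimes K_\mu\quad(x\in U_A^-).$$
By 1.1.3 b), the algebra $\bar B'$ contains $1\otimes p_{i,k}$ and $p_{i,-k}\otimes1$ for $k>0$. By 1.2.2, applied to $\bar B$, it contains the weight projectors of both factors. Hence it contains $K_i^{\pm1}\otimes1$ and $1\otimes K_i^{\pm1}$.

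The same congruences now show that $\bar B'$ contains $1\otimes(x^\pm_{i,r})^{(n)}$ for $r>0$, and $(x^\pm_{i,r})^{(n)}\otimes1$ for $r<0$. By Corollary 2.1.3 it contains these elements for all $r$. By 1.1.3 a) we get $\bar B'=\bar B$. Theorem 2.2.2 is proved.

**2.2.3 Corollary.** a) *For $V,V'$ as in the theorem, every $\Delta_s(U)$-homomorphism $V[s^{-1}]\to V'[s^{-1}]$ commutes with $U\otimes U$.*

b) *Over any field $F\supset\mathbb C(z)$ we have $\operatorname{End}_U(X(z)\otimes Y)=\operatorname{End}_UX\otimes\operatorname{End}_UY\otimes F$.*

*Proof.* Apply the theorem to $V\oplus V'$ for a), and to $(X\boxtimes Y)[[s]]$ for b).

## §3. The $R$-matrix

### 3.1 Specialization

**3.1.1** Put
$$M(v)=\operatorname{diag}(v_i-v_i^{-1})\,C(v)^{-1}.$$
This matrix is symmetric, because its inverse is. Let $\kappa$ be the automorphism of $U_A\otimes U_A$ induced by conjugation with the operator $v^{-(\lambda,\mu)}$ on tensor products of weight spaces.

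We use the product formula of [KT] and [Da], in the form given in [FH, §7]. After applying $\theta\otimes1$, the universal $R$-matrix is $\Theta\,v^{-(\cdot,\cdot)}$, where
$$\Theta=\Theta^+\Theta^0\Theta^-,\qquad \Theta^0=e^{-H},\qquad H=\sum_{k>0}\frac{z^k}{k}\sum_{i,j}M_{ij}(v^k)\,p_{i,k}\otimes p_{j,-k}.$$
It satisfies the hexagon identities and
$$\Theta\,\kappa(\Delta_sx)=\Delta_s^{op}(x)\,\Theta .\tag{5}$$

The factor $\Theta^\pm$ is an ordered product over the positive real roots $\beta=\pm\alpha+m\delta$, where $\alpha$ is a positive root of $\mathfrak g$. Up to signs and powers of $v$, the terms of the factor attached to $\beta$ are
$$(v_\beta-v_\beta^{-1})^n[n]_{v_\beta}!\;E_\beta^{(n)}\otimes F_\beta^{(n)}\,s^{n\operatorname{ht}\beta}.$$
Since the braid group preserves $U_A$ [L], we have $\Theta^\pm\in1+s(U_A\otimes U_A)[[s]]$. Note also that $\Theta^+-1$ strictly raises the weight of the first factor, and $\Theta^--1$ strictly lowers it.

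**3.1.2 Proposition.** *The automorphism $\sigma=\operatorname{Ad}\Theta^0$ preserves $(U_A\otimes U_A)[[s]]$.*

*Proof.* Since the $p_{i,k}$ commute, for $x\in U_A$ we have
$$\sigma(1\otimes x)=\exp\Big(-\sum_{k>0}\frac{z^k}k\sum_i(v_i^k-v_i^{-k})\,p_{i,k}\otimes\partial_{i,-k}\Big)(1\otimes x).\tag{6}$$
This is integral by Proposition 2.1.1. By the symmetry of $M$, the same argument applies to $x\otimes1$. The proposition is proved.

**3.1.3** We denote the specialization of $\sigma$ at $v=q$ by the same letter. It fixes the image of $U_A^\circ\otimes U_A^\circ$, and it is the identity modulo $s$. Let $(X\boxtimes Y)^\sigma$ be the pull-back of $(X\boxtimes Y)[[s]]$ under $\sigma$.

**Corollary.** *Over $\mathbb C((s))$ we have $Y\otimes X(z)\simeq\Delta_s^*(X\boxtimes Y)^\sigma$.*

*Proof.* The automorphisms $\sigma$ and $\kappa$ commute. So (5) can be written as
$$\Delta_s^{op}(x)=T\,\kappa\sigma(\Delta_sx)\,T^{-1},\qquad T=\Theta^+\sigma(\Theta^-).$$
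All terms are integral, so we may put $v=q$. On $X\otimes Y$ the automorphism $\kappa$ is a conjugation, and the corollary follows.

### 3.2 Twisted commutativity

**3.2.1** For a dominant $\pi\in\mathcal P$ define an automorphism of $U[[z]]$ by
$$\varphi_\pi=\exp\Big(-\sum_{k>0}\frac{z^k}k\sum_i(q_i^k-q_i^{-k})\,\pi(p_{i,k})\,\partial_{i,-k}\Big).$$
Let $Y^\pi$ be the pull-back of $Y[[z]]$ under $\varphi_\pi$.

**3.2.2 Theorem.** *Let $X=L(\pi)$ and $Y\in\mathcal D$. Over $\mathbb C((z))$ we have*
$$Y\otimes X(z)\simeq X(z)\otimes Y^\pi .$$
*Moreover, $X(z)\otimes Y\simeq Y\otimes X(z)$ if and only if $Y^\pi\simeq Y$ over $\mathbb C((z))$.*

*Proof.* We first show that $V=(X\boxtimes Y)^\sigma$ is isomorphic to $X\boxtimes Y^\pi$ over $\mathbb C[[s]]$. Let $\xi\in X$ be a highest vector, of weight $\lambda$. By (6), the space $\xi\otimes Y[[s]]\subset V$ is a copy of $Y^\pi$ for the action of $1\otimes U$. For $U\otimes1$, its non-zero elements are highest vectors of loop weight $\pi$.

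Let $w$ lie in this space, and let $u\in U$ be a weight element with $u\xi=0$. We claim that $(u\otimes1)w=0$ in $V$. An element $u'u$ of weight zero acts on $w$ by the same scalar as on $\xi$, that is, by zero. So the $U\otimes1$-module generated by $(u\otimes1)w$ has no vector of weight $\lambda$. If $(u\otimes1)w\ne0$, divide it by the largest possible power of $s$ and reduce modulo $s$. This gives a non-zero submodule of $X^{\oplus\dim Y}$ without the weight $\lambda$, which is impossible.

Hence $u\xi\otimes w\mapsto(u\otimes1)w$ is a well-defined homomorphism $X\boxtimes Y^\pi\to V$. It is the identity modulo $s$, so it is an isomorphism.

The first assertion now follows from Corollary 3.1.3. By Corollary 2.2.3 a), an isomorphism $\Delta_s^*(X\boxtimes Y)\to\Delta_s^*(X\boxtimes Y^\pi)$ commutes with $U\otimes U$. Restricting it to $\xi\otimes Y$ gives the second assertion. Theorem 3.2.2 is proved.

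## §4. The non-resonant case

In this section $q$ is non-resonant.

### 4.1 Algebraicity

**4.1.1** All $M_{ij}(v^k)$ now lie in $A$, so $\Theta$ specializes at $v=q$. Choose a logarithm of $q$, and conjugate by $\gamma\otimes1$. We obtain operators
$$R=R^+R^0R^-q^{-(\cdot,\cdot)}\in\operatorname{End}(X\otimes Y)[[z]].$$
Composed with the flip, they form a braiding $c$ over $\mathbb C((z))$. In particular $X(z)\otimes Y\simeq Y\otimes X(z)$ over $\mathbb C(z)$.

Put $\Lambda=\mathbb Z[v]/(v^\ell-1)$. The matrix $C$ is invertible over $\Lambda\otimes\mathbb Q$. So there are unique rational numbers $e_{ij}(r)$, $r\in\mathbb Z/\ell$, such that
$$M_{ij}(q^k)=\sum_re_{ij}(r)q^{rk}\qquad\text{for all }k.$$

The operator $R^0$ has a single eigenvalue $f_{\pi,\pi'}(z)$ on $X_\pi\otimes Y_{\pi'}$. This eigenvalue is multiplicative in $\pi$ and in $\pi'$, and
$$f_{\varpi_{i,a},\varpi_{j,b}}(z)=\prod_{r\in\mathbb Z/\ell}(1-q^rza/b)^{e_{ij}(r)}.\tag{7}$$

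**4.1.2 Theorem.** *The operators $R^\pm$ are rational, and so is $f_{\pi,\pi'}^{-1}R^0$ on $X_\pi\otimes Y_{\pi'}$. If $X,Y$ are indecomposable, then $f_{\pi,\pi'}^{-1}R$ is rational for any loop weights $\pi$ of $X$ and $\pi'$ of $Y$.*

**4.1.3** *Proof.* We start with $R^0$. Call a sequence of matrices, indexed by $k>0$, *recurrent* if its generating series is rational. Recurrent sequences are closed under sums, termwise products and multiplication by $k$.

Let $n_{i,k}$ be the nilpotent part of $p_{i,k}$ on a loop weight space. Let $\chi_i(k)$ be $0$ if $q_i^{2k}=1$, and $1$ otherwise.

By 2.1.3, $\psi_i^\pm(u)$ is rational on this space. Hence so are its unique eigenvalue, its unipotent part, and the logarithm of its unipotent part. By (4), the sequence $(q_i^k-q_i^{-k})n_{i,\pm k}/k$ is therefore recurrent. Multiplying by a periodic sequence, we see that $\chi_i(k)n_{i,\pm k}/k$ is recurrent. Consequently $\chi_i(k)p_{i,\pm k}$ is recurrent too.

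The nilpotent part of $H$ on $X_\pi\otimes Y_{\pi'}$ is
$$\sum_{k>0}z^k\sum_{i,j}M_{ij}(q^k)\Big(\frac{n_{i,k}}k\otimes p_{j,-k}+\pi(p_{i,k})\otimes\frac{n_{j,-k}}k\Big).$$
The sequence $M_{ij}(q^k)$ is periodic. By the definition and the symmetry of $M$, it is unchanged on multiplication by $\chi_i(k)\chi_j(k)$. So the displayed series is rational. Since it is nilpotent, $f_{\pi,\pi'}^{-1}R^0$ is rational.

**4.1.4** Let $J$ be an isomorphism $X(z)\otimes Y\to Y\otimes X(z)$ over $\mathbb C(z)$, composed with the flip. By Corollary 2.2.3 b) we have $R=Jb$, where $b$ is an invertible element of $\operatorname{End}_UX\otimes\operatorname{End}_UY\otimes\mathbb C((z))$. This element commutes with all factors of $R$. Therefore
$$Jq^{(\cdot,\cdot)}=R^+\,(R^0b^{-1})\,R^- .$$
This is the block Gauss decomposition of a rational matrix, for the grading by the height of the first weight. Gaussian elimination shows that $R^+$, $R^-$ and $R^0b^{-1}$ are rational.

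If $X$ and $Y$ are indecomposable, the algebra $\operatorname{End}_UX\otimes\operatorname{End}_UY$ is local. So $b$ has a single eigenvalue $b_0$. Taking the trace of $R^0b^{-1}$ on $X_\pi\otimes Y_{\pi'}$, we see that $f_{\pi,\pi'}/b_0$ is rational. Thus all $f_{\pi,\pi'}$ which occur are rational multiples of each other. Theorem 4.1.2 and Theorem 1.3.3 a) are proved.

**4.1.5 Examples.** Let $q$ have order 3. For $\mathfrak{sl}_2$ we have $M=v^2-v^4$ in $\Lambda$. So on two copies of $L(\varpi_{1,1})$ the scalar factor is $(1-q^2z)/(1-qz)$.

For $D_4$ and an end vertex $i$ we have $M_{ii}=(v^{-1}-v)/2$. The corresponding factor is $\sqrt{(1-q^{-1}z)/(1-qz)}$.

### 4.2 Comparison of braidings

**4.2.1 Proposition.** *Let $c'$ be a braiding over a field $F$. Embed $F$ and $\mathbb C((z))$ in a common extension of $\mathbb C(z)$. For simple $X,Y$, the maps $c'_{X,Y}$ and $c_{X,Y}$ differ by a root of unity.*

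*Proof.* Fix a simple $Y$ and put $b_X=c_{X,Y}^{-1}c'_{X,Y}$. By Corollary 2.2.3 b), $b_X$ is a scalar whenever $\operatorname{End}_UX=\mathbb C$. If $b_X$ is a scalar, functoriality shows that $b$ takes the same value on every subquotient of $X$.

Put $\beta(\pi)=b_{L(\pi)}$. The hexagon identity and 1.2.2 b) give $\beta(\pi+\pi')=\beta(\pi)\beta(\pi')$. So $\beta$ extends to a character of $\mathcal P$.

Given $i$ and $a$, choose $\pi$ such that $\pi$ and $\pi-\alpha_{i,a}$ are dominant. Proposition 5.1.1 below, which holds for every $q$, provides a module with only scalar endomorphisms which has $L(\pi)$ and $L(\pi-\alpha_{i,a})$ as subquotients. Hence $\beta(\alpha_{i,a})=1$.

The quotient of $\mathcal P$ by the span of the $\alpha_{i,a}$ is a direct sum, over $\mathbb C^*/q^{\mathbb Z}$, of copies of the finite group $\Lambda^I/C\Lambda^I$. So the values of $\beta$ are roots of unity. The proposition is proved.

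**4.2.2 Corollary.** *Each of the first two conditions in Theorem 1.3.3 b) is equivalent to the integrality of all $e_{ij}(r)$.*

*Proof.* If these numbers are integers, $c$ is rational by (7) and Theorem 4.1.2. A rational braiding is meromorphic.

Suppose that a meromorphic braiding exists. Apply the proposition to the product of the highest vectors of $L(\varpi_{i,1})$ and $L(\varpi_{j,1})$. Let $d$ be a common denominator of the exponents. We find that $\prod_r(1-q^rz)^{de_{ij}(r)}$ is the $d$-th power of a meromorphic function on $\mathbb C^*$. Comparing orders at $z=q^{-r}$ gives $e_{ij}(r)\in\mathbb Z$. The corollary is proved.

### 4.3 The arithmetic condition

**4.3.1 Proposition.** *All $e_{ij}(r)$ are integers if and only if* (R) *holds.*

*Proof.* Let $\Gamma$ be the finite $\Lambda$-module with generators $\epsilon_i$ and relations $\sum_jC_{ij}\epsilon_j=0$. Since $MC=\operatorname{diag}(v_i-v_i^{-1})$, the matrix $M$ has entries in $\Lambda$ if and only if
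$$(v_i-v_i^{-1})\epsilon_i=0\ \text{ in }\Gamma\text{ for all }i.\tag{8}$$
We put $t=v^2$.

**4.3.2** Let $\mathfrak g$ be simply-laced. Then (8) says that $|\Gamma|=|\Gamma/(t-1)\Gamma|$. The first order is $\prod_{\zeta^\ell=1}|\det C(\zeta)|$. The second is the part of this product with $\zeta^2=1$. So (8) is equivalent to
$$\prod_{t^N=1,\ t\ne1}|D(t)|=1 .$$

For $A_n$ the product is 1, because $t\mapsto t^{n+1}$ permutes the non-trivial $N$-th roots of unity. For $D_n$ it equals $2^{(N,n-1)-1}$.

For type $E$, recall that the resultant of $\Phi_m$ and $\Phi_d$, $m>d$, differs from $\pm1$ exactly when $m/d$ is a prime power [A]. If $\Phi_m$ divides $D$, then $m\nmid N$. So the product differs from 1 exactly when $m/d$ is a prime power for some such $m$ and some divisor $d>1$ of $N$. Given non-resonance, the possible values are $d=4$ for $E_6$, $d=9$ for $E_7$, and $d=6,10,15$ for $E_8$.

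**4.3.3** In the other types, let $\epsilon$ be the generator at the long end of the diagram, and write $\{m\}=v^m+v^{-m}$. Solving the relations one after another gives $\Gamma=\Lambda\epsilon\simeq\Lambda/(D)$. The generators, in order along the diagram, are the following multiples of $\epsilon$:

- $B_n$: $[1]_t,[2]_t,\dots,[n]_t$;
- $C_n$: $1,\{2\},\dots,\{n\}$;
- $F_4$: $1,\{2\},[3]_t,\{5\}$;
- $G_2$: $1,\{3\}$.

The ring $\Lambda$ is free over $\mathbb Z[t]/(t^N-1)$. So (8) is equivalent to the vanishing of an ideal $\mathfrak a$ in $S=\mathbb Z[t]/(D,t^N-1)$. In the four cases $\mathfrak a$ is, respectively,
$$(t-1)\langle t+1,n\rangle,\quad(t-1)\langle t+1,2\rangle,\quad(t-1)\langle t+1,3\rangle,\quad(t-1)\langle t^2+t+1,2\rangle .$$

For $B_n$ and $C_n$ write $D=t^m+1$ and $g=(N,m)$. Since $N/g$ is odd, $S=\mathbb F_2[t]/(t^g-1)$. In type $C_n$ the ideal is generated by $(t-1)^2$, and it vanishes exactly when $g\le2$. In type $B_n$ it contains $(t-1)^2$ and $g$ is odd, so it vanishes exactly when $g=1$.

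For $F_4$ put $g=(N,18)$.

- If $g=1$ or $3$, then $S=0$.
- If $g=2$, then $S=\mathbb F_3[t]/(t+1)$ and $\mathfrak a=0$.
- If $g=6$ or $9$, then $S=\mathbb F_3[t]/(t^3+1)$ or $\mathbb F_2[t]/(\Phi_{18})$. In both rings $t^2-1\neq0$.

For $G_2$ put $g=(N,12)$.

- If $g=1$ or $2$, then $S=0$.
- If $g=3$, then $S=\mathbb F_2[t]/(t^2+t+1)$ and $\mathfrak a=0$.
- If $g=4$, then $S=\mathbb F_3[t]/(t^2+1)$ and $2(t-1)\ne0$.
- If $g=6$, then $S=\mathbb F_2[t]/(\Phi_{12})$ and $t^3-1\neq0$.

In every case we obtain (R). Proposition 4.3.1 and Theorem 1.3.3 b) are proved.

## §5. The resonant case

### 5.1 Highest weight modules

In this subsection $q$ is any root of unity. For $f=\sum f_ry^r$ we write $x_i^-[f]=\sum f_rx^-_{i,r}$. The modules below are obtained by specialization, as are the Weyl modules of [JM].

**5.1.1 Proposition.** *Let $\pi$ be a dominant loop weight, of weight $\lambda$. There is a module $W(\pi)\in\mathcal D$, generated by a highest vector $w$ of loop weight $\pi$, with the following property. Whenever $\pi-\alpha_{i,a}$ is dominant, $W(\pi)$ contains a highest vector $w_{i,a}=x_i^-[f]w$ of loop weight $\pi-\alpha_{i,a}$ such that*
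$$x_i^-[y^rf]\,w=a^rw_{i,a}\qquad(r\in\mathbb Z).\tag{9}$$
*The vectors $w_{i,a}$ are linearly independent.*

*Proof.* Write $\pi$ as a sum of elements $\varpi_{j,b}$. Lift the numbers $b$ to units $\tilde b$ of $A$, so that no ratio of two lifts is a power of $v$. Take the tensor product of the fundamental lattices with these spectral parameters. Let $w$ be the product of their highest vectors, and put
$$W_A=U_Aw,\qquad W(\pi)=W_A/(v-q)W_A.$$
The $A$-module $W_A$ is free of finite rank.

Fix $i$, and let $\tilde b_1,\dots,\tilde b_n$ be the lifts attached to $i$. Put
$$G=\prod_m(y-v_i\tilde b_m),\qquad G^*=\prod_m(y-v_i^{-1}\tilde b_m),$$
$$Q=\frac{G^*-G}{v_i-v_i^{-1}}=\sum_m\tilde b_m\prod_{m'<m}(y-v_i^{-1}\tilde b_{m'})\prod_{m'>m}(y-v_i\tilde b_{m'})\in A[y].\tag{10}$$
On $w$, the series $\psi_i^\pm(y^{-1})$ act by the two expansions of $v_i^nG^*/G$.

For a rational function of $y$, let $\operatorname{Res}$ denote the constant term of its expansion at $\infty$ minus the constant term of its expansion at $0$. Relation (2) gives
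$$x^+_{i,r}\,x_i^-[f]\,w=v_i^n\operatorname{Res}(y^rfQ/G)\,w.\tag{11}$$
Since $G$ is monic and $G(0)$ is a unit, this formula specializes at $v=q$.

Over $\mathbb C(v)$ the polynomials $Q$ and $G$ are coprime. So by (11), $x_i^-[f]w=0$ implies $G\mid f$. The space of weight $\lambda-\alpha_i$ in the tensor product has rank $n$. Therefore the kernel of $f\mapsto x_i^-[f]w$ is exactly the ideal $(G)$, over $\mathbb C(v)$ and hence over $A$. By 1.1.3 a), this map induces an isomorphism
$$\mathbb C[y^{\pm1}]/(\bar G)\simeq W(\pi)_{\lambda-\alpha_i},$$
where the bar denotes specialization.

Suppose that $\pi-\alpha_{i,a}$ is dominant. Then $n\ge2$, and we may number the parameters so that $b_1=aq_i$ and $b_n=aq_i^{-1}$. We have $\bar G(a)=0$, and each term of (10) specializes to a polynomial vanishing at $a$.

Take $f=\bar G/(y-a)$. Then $w_{i,a}\neq0$ and (9) holds. Since $f\bar Q/\bar G$ is a polynomial, (11) shows that the $x^+_{i,r}$ kill $w_{i,a}$. The other raising operators kill it for weight reasons. Its loop weight is given by (1) and (9).

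Finally, for fixed $i$ the $w_{i,a}$ are eigenvectors of multiplication by $y$ with distinct eigenvalues, so they are independent. The proposition is proved.

### 5.2 Failure of commutativity

We now assume that $\det C(q^k)=0$, with $k>0$. Put $\zeta=q^k$, and choose a non-zero vector $\xi\in\mathbb Z[\zeta]^I$ with $C(\zeta)\xi=0$.

**5.2.1 Lemma.** *There is $i\in I$ with $\xi_i\ne0$ and $q_i^{2k}\neq1$.*

*Proof.* Otherwise $\xi$ is supported on $J=\{j:\zeta^{d_j}=\pm1\}$, and the principal submatrix of $C(\zeta)$ indexed by $J$ is singular. For $j,l\in J$ we have
$$C_{jl}(\zeta)=\zeta^{d_j}\cdot\zeta^{d_ja_{jl}}a_{jl}.$$
The signs $\zeta^{d_ja_{jl}}$ are symmetric in $j,l$ and equal to 1 on the diagonal. Since the Dynkin diagram is a tree, conjugation by a diagonal matrix removes them. So the determinant of the submatrix is, up to sign, that of a Cartan matrix of finite type. It is therefore non-zero, a contradiction. The lemma is proved.

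**5.2.2** Fix such an $i$. Consider finite sequences of triples $(j_\nu,a_\nu,a'_\nu)\in I\times\mathbb C^*\times\mathbb C^*$. We call a sequence *closed* if $\sum_\nu(\alpha_{j_\nu,a'_\nu}-\alpha_{j_\nu,a_\nu})=0$. Its *period* is the number
$$\sum_\nu\delta_{i,j_\nu}\big((a'_\nu)^{-k}-a_\nu^{-k}\big).$$

**Lemma.** *There is a closed sequence with non-zero period.*

*Proof.* For $a^\ell=1$ put $n_{j,a}=\operatorname{Tr}_{\mathbb Q(\zeta)/\mathbb Q}(\xi_ja^k)\in\mathbb Z$. For $m\in\mathbb Z$ consider the vector
$$\hat n(m)=\Big(\sum_an_{j,a}a^m\Big)_{j\in I}.$$
If $q^{-m}=\tau(\zeta)$ for an automorphism $\tau$ of $\mathbb Q(\zeta)$, then $\hat n(m)=\ell\,\tau(\xi)$. Otherwise $\hat n(m)=0$.

Hence $C(q^m)\hat n(m)=0$ for all $m$, which means that $\sum n_{j,a}\alpha_{j,a}=0$. Since $\zeta\ne1$, we have $\hat n(0)=0$, that is, $\sum_an_{j,a}=0$ for each $j$. Pairing the positive and the negative terms of the relation for each $j$, we get a closed sequence. Its period is $\hat n(-k)_i=\ell\xi_i\ne0$. The lemma is proved.

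**5.2.3 Proposition.** *There is a module $(Y,\rho)\in\mathcal D$ such that no operator $b\in\operatorname{End}_{\mathbb C}Y$ satisfies*
$$[b,\rho(x)]=\rho(\partial_{i,-k}x)\qquad\text{for all }x\in U.\tag{12}$$

*Proof.* Take a closed sequence with non-zero period and of minimal length $m$. We index it by $\nu\in\mathbb Z/m$. Choose loop weights $\pi_\nu$ such that
$$\pi_\nu-\alpha_{j_\nu,a_\nu}=\pi_{\nu+1}-\alpha_{j_\nu,a'_\nu}.$$
After adding one dominant loop weight to all $\pi_\nu$, we may assume that both the $\pi_\nu$ and the displayed elements are dominant.

The $\pi_\nu$ have a common weight $\lambda$. They are pairwise distinct: otherwise the sequence would split into two shorter closed sequences, one of them with non-zero period.

Let $w^\nu$ and $w^\nu_{j,a}$ be the vectors of $W(\pi_\nu)$ given by Proposition 5.1.1. Define $Y$ as the quotient of $\bigoplus_\nu W(\pi_\nu)$ by the submodule generated by the vectors
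$$u_\nu=w^\nu_{j_\nu,a_\nu}-w^{\nu+1}_{j_\nu,a'_\nu}.$$
Each $u_\nu$ is zero or a highest vector. So this submodule has no vectors of weight $\lambda$, and its components of weights $\lambda-\alpha_j$ are spanned by the $u_\nu$.

There is a linear form equal to 1 on all the independent vectors $w^\nu_{j,a}$, and it kills every $u_\nu$. Therefore all $w^\nu_{j,a}$ have non-zero images in $Y$.

Suppose that $b$ satisfies (12). It preserves weights and commutes with the $p_{j,l}$. Since the $\pi_\nu$ are distinct, $bw^\nu=\beta_\nu w^\nu$ for some scalars $\beta_\nu$. By (9) and (12),
$$b\,w^\nu_{j,a}=(\beta_\nu-\delta_{ij}a^{-k})\,w^\nu_{j,a}.$$
The relation $u_\nu=0$ in $Y$ now gives
$$\beta_{\nu+1}-\beta_\nu=\delta_{i,j_\nu}\big((a'_\nu)^{-k}-a_\nu^{-k}\big).$$
Summing over $\nu$, we find that the period is zero. This contradiction proves the proposition.

**5.2.4** We can now prove Theorem 1.3.3 c). Take $\pi=\varpi_{i,1}$, $X=L(\pi)$, and $Y$ as in Proposition 5.2.3. By Remark 1.3.4, it suffices to show that $X(z)\otimes Y\not\simeq Y\otimes X(z)$ over $\mathbb C((z))$.

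Assume the contrary. By Theorem 3.2.2 there is an invertible operator $g(z)$ on $Y((z))$ such that
$$\rho(\varphi_\pi x)=g\rho(x)g^{-1}\qquad\text{for all }x\in U.$$
By linearity and continuity, the same equality holds for $x\in U[[z]]$.

Since the derivations $\partial_{i,-l}$ commute, for $x\in U$ we have
$$z\frac d{dz}\varphi_\pi(x)=\varphi_\pi(\nabla x),\qquad\nabla=-\sum_{l>0}z^l(q_i^l-q_i^{-l})\,\partial_{i,-l}.$$
Differentiating the previous equality therefore gives
$$\rho(\nabla x)=\Big[g^{-1}z\frac{dg}{dz},\ \rho(x)\Big].$$
Take the coefficient of $z^k$. By Lemma 5.2.1 we have $q_i^k\ne q_i^{-k}$, so we obtain a solution of (12). This contradicts Proposition 5.2.3. Theorem 1.3.3 is proved.

**5.2.5 Example.** Let $\mathfrak g=\mathfrak{sl}_2$ and $q^2=-1$. Then $\alpha_{1,1}=\alpha_{1,-1}$, so there is a closed sequence of length one. The module $W(\alpha_{1,1})$ has dimension 4, and
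$$Y=W(\alpha_{1,1})/\mathbb C(w_{1,1}-w_{1,-1})$$
has dimension 3. Only finitely many two-dimensional evaluation modules $X$ satisfy $X\otimes Y\simeq Y\otimes X$.
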